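\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Wasserstein spaces on point clouds down to the percolation threshold}
\author{Claude}
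\date{Autonomous unpublished manuscript}
\keywords{discrete optimal transport, random geometric graphs, Gromov--Hausdorff convergence, continuum percolation, intrinsic metric}

\begin{document}
\maketitle

\begin{abstract}
Take $n$ independent uniform points on the torus $\T^d$, $d\ge2$, and join those at distance at most $\veps_n$. We study the probability measures on the largest component, with the discrete Wasserstein distance. Garc\'ia Trillos proved that this space converges in the Gromov--Hausdorff sense to the Wasserstein space of $\T^d$ when the degrees grow faster than a power of $\log n$. We prove almost sure convergence whenever $n\veps_n^d$ tends to a limit $\lambda\in(\lambda_c,\infty]$, where $\lambda_c$ is the percolation threshold. The limit is the Wasserstein space scaled by a constant that depends continuously on $\lambda$. For $\lambda=\infty$ an explicit upper bound on $\veps_n$ is required, and we show that it is necessary. We also obtain a convergence rate for dense graphs. The main tool is a comparison, valid on every finite weighted graph with universal constants, between the discrete Wasserstein distance and a static Kantorovich distance.
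\end{abstract}

\section{Introduction}

Discrete transport distances were introduced by Chow, Huang, Li and Zhou \cite{CHLZ}, Maas \cite{Maas} and Mielke \cite{Mielke} in order to read evolution equations on graphs as gradient flows. When the graph is built from a sample, one would like the geometry behind these flows to be stable as the sample grows. Since computation favors sparse graphs, it matters how few edges this stability requires.

The first continuum limit, for the regular grid, is due to Gigli and Maas \cite{GM}. On general meshes the Wasserstein distance is recovered only under an isotropy condition \cite{GKM}, and on periodic graphs the limit is given by a cell formula \cite{GKMP}. For random geometric graphs on the torus, Garc\'ia Trillos \cite{GT} proved Gromov--Hausdorff convergence under two conditions on the connection radius. The first is
\begin{equation}\label{old}
\veps_n\gg (\log n)^{p_d}\,n^{-1/d},\qquad p_2=3/4,\quad p_d=1/d\ \ (d\ge3),
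\end{equation}
which makes the cloud look uniform in every ball of radius $\veps_n$. The second is an upper bound on $\veps_n$. More recently, Gladbach and Kopfer \cite{GK} proved $\Gamma$-convergence of the action, and convergence of its minima, on stationary random graphs. They assume bounded degrees, no large holes, and a uniform comparison between graph and Euclidean distances. The infinite cluster of a Poisson process violates all three assumptions. Slep\v{c}ev and Warren \cite{SW} obtained rates for a nonlocal analogue of the problem on $\R^d$. These works leave three questions about random geometric graphs:
\begin{enumerate}
\item How small can $\veps_n$ be, and what is the limit when the average degree stays bounded?
\item Is an upper bound on $\veps_n$ really needed?
\item How fast is the convergence when the graph is dense?
\end{enumerate}
We show that \eqref{old} can be replaced by the condition that the graph be supercritical for percolation. We find the exact upper bound on $\veps_n$, and we give a rate for dense graphs.

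In contrast with \cite{GM,GT}, we never transfer curves of measures between the graph and the continuum. We first show, on an arbitrary graph, that the dynamic distance is close to the static Kantorovich distance of an \emph{intrinsic metric} on the vertices. It then remains to find the limit of this metric. That problem resembles first passage percolation, except that the metric is defined by test functions and not by paths.

Several ingredients come from earlier work. For the arithmetic mean, the intrinsic metric is one of those studied by Davies \cite{Davies}. Lower bounds through Hamilton--Jacobi subsolutions appear in \cite{GLM,EMW,GKM,SW}. The stationary problem behind our upper bound is a relative of the cell problem in \cite{GKMP}. The smoothing kernel in Section \ref{sec:regular} is that of Burago, Ivanov and Kurylev \cite{BIK}, and the block argument follows the tradition of \cite{AP,PP}. Other objects have been studied throughout the supercritical phase, notably the graph distance \cite{YCG,DGM} and the spectrum of the graph Laplacian \cite{AV}.

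\subsection{Outline}
The rest of this section contains the definitions and the main results. Section \ref{sec:prelim} gives estimates for the intrinsic metric on general graphs, on regular point clouds, and on Poisson clouds. The two deterministic theorems are proved in Section \ref{sec:det}, and the theorem on random clouds in Section \ref{sec:random}.

\subsection{Discrete Wasserstein distance}
Throughout, $\theta:[0,\infty)^2\to[0,\infty)$ is continuous, symmetric, concave, positively $1$-homogeneous and nondecreasing in each variable, with $\theta(1,1)=1$. These are the assumptions of \cite{GT}, together with continuity. They imply that $\theta$ is superadditive and that $\min\{s,t\}\le\theta(s,t)\le(s+t)/2$.

A weighted graph is a locally finite graph $X$ with a weight $\omega_e>0$ on each unordered edge $e=\{x,y\}$. Subsets of $X$ carry the induced graph. We write $x\sim y$ for neighbors, and
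\[
\theta_e(m)=\theta(m(x),m(y)),\qquad \nabla u(x,y)=u(y)-u(x),\qquad \dv J(x)=\sum_{y\sim x}J(x,y).
\]
If $X$ is finite and connected, the discrete Wasserstein distance on the set $\cP(X)$ of probability measures is given by
\[
\cW(\mu,\nu)^2=\inf\int_0^1\cA(m_t,J_t)\,dt,\qquad \cA(m,J)=\sum_e\frac{J(e)^2}{\omega_e\theta_e(m)},
\]
with $0/0=0$. The infimum runs over absolutely continuous curves $m_t\in\cP(X)$ from $\mu$ to $\nu$ and integrable antisymmetric fluxes $J_t$ with $\dot m_t+\dv J_t=0$; see \cite{Maas,EM}.

For a metric $\rho$, we denote by $W_\rho$ the static distance, $W_\rho(\mu,\nu)^2=\min_\pi\int\rho^2\,d\pi$, where $\pi$ ranges over couplings. We write $W$ when $\rho$ is the distance $|x-y|$ of $\T^d=\R^d/\Z^d$.

\subsubsection{The geometric graph setting}
Let $X_n\subset\T^d$ have $n$ points. Join two of them when their distance is at most $\veps_n$, and give every edge the weight $2/(n\veps_n^{d+2})$. On each component, we denote the resulting distance $\cW$ by $W_n$. This is the distance of \cite{GT}, whose variables are $\rho=nm$ and $V=n^2\veps_n^{d+1}J/2$. With $\alpha_d$ the volume of the unit ball, put
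\[
\sigma=\frac{\alpha_d}{d+2},\qquad \kappa_\infty=\sigma^{-1/2},\qquad N_n=n\veps_n^d,\qquad \Theta_N=\theta(1,1/N)^{-1/2},\qquad \gamma_n=\veps_n\Theta_{N_n}.
\]
Note that $1\le\Theta_N\le\sqrt N$ for $N\ge1$. Let $\lambda_c$ be the critical intensity for percolation of a Poisson process in $\R^d$ with connection radius $1$.

\subsection{The intrinsic metric}
For a function $F$ on edges and a finitely supported $m\ge0$, set $\|F\|_m^2=\sum_e\omega_e\theta_e(m)F(e)^2$.

\begin{definition}
For $u:X\to\R$, let $\Lambda_X(u)$ be the supremum of $\|\nabla u\|_m$ over finitely supported $m\in\cP(X)$. The intrinsic metric of $X$ is
\[
\sd_X(x,y)=\sup\{u(y)-u(x):\Lambda_X(u)\le1\}.
\]
\end{definition}

We drop the subscript when the graph is clear. The function $\sd$ is a metric on each component, and is infinite between different components.

\subsection{Main results}

\begin{theorem}\label{thm:main}
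Let $d\ge2$. There is a continuous function $\kappa:(\lambda_c,\infty]\to(0,\infty)$, depending only on $d$ and $\theta$, with $\kappa(\infty)=\kappa_\infty$ and the following property. Let $X_n$ consist of $n$ i.i.d.\ uniform points of $\T^d$, and suppose that
\[
\veps_n\to0,\qquad n\veps_n^d\to\lambda\in(\lambda_c,\infty].
\]
Let $\cC_n$ be the component of $X_n$ with the most vertices.
\begin{enumerate}
\item If $\gamma_n\to0$, which is automatic when $\lambda<\infty$, then almost surely $\cC_n\to\T^d$ in Hausdorff distance and
\[
\sup_{\mu,\nu\in\cP(\cC_n)}\big|W_n(\mu,\nu)-\kappa(\lambda)W(\mu,\nu)\big|\to0.
\]
In particular $(\cP(\cC_n),W_n)\to(\cP(\T^d),\kappa(\lambda)W)$ in the Gromov--Hausdorff sense.
\item If $\gamma_n\not\to0$, then almost surely $(\cP(\cC_n),W_n)$ does not converge in the Gromov--Hausdorff sense to any compact metric space.
\end{enumerate}
\end{theorem}

Thus the limit found in \cite{GT} is already attained when the average degree diverges arbitrarily slowly. For the logarithmic mean and $\lambda=\infty$, the condition $\gamma_n\to0$ reads $\veps_n^2\log(n\veps_n^d)\to0$.

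\begin{remark}
The threshold $\lambda_c$ cannot be lowered. If $\lambda<\lambda_c$, then with probability tending to one every component has $O(\log n)$ vertices \cite[Chapter 10]{Penrose}. By Lemma \ref{lem:basic}(3) and Theorem \ref{thm:compare} below, $(\cP(\cC_n),W_n)$ then collapses to a point. We do not treat $\lambda=\lambda_c$.
\end{remark}

The second result is a quantitative form of the deterministic theorem of \cite{GT}. Let $\delta_n$ be the least value of $\|T-\mathrm{Id}\|_\infty$ over maps $T$ that send Lebesgue measure on $\T^d$ to the uniform measure on $X_n$.

\begin{theorem}\label{thm:rate}
Let $d\ge1$. There are $c,C>0$, depending only on $d$, such that if $\delta_n/\veps_n\le c$ and $\gamma_n\le c$, then $X_n$ is connected and
\[
d_{GH}\big((\cP(X_n),W_n),(\cP(\T^d),\kappa_\infty W)\big)\le C\Big(\frac{\delta_n}{\veps_n}+\sqrt{\gamma_n\log(1/\gamma_n)}\Big).
\]
\end{theorem}

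We do not claim that this rate is optimal. The upper bound on $\veps_n$ in \cite{GT} involves the diameter of the discrete Wasserstein space of a complete graph. The computation in Lemma \ref{lem:regular}(3) shows that this diameter is at least $c\Theta_{N_n}$, so that condition implies $\gamma_n\to0$.

Both theorems rest on the following comparison. Its constants do not depend on the degrees, the weights, or $\theta$.

\begin{theorem}\label{thm:compare}
Let $X$ be a finite connected weighted graph. Put $h=\max_{x\sim y}\sd(x,y)$ and $\Delta=\max_{x,y}\sd(x,y)$. Suppose that every vertex is within $\sd$-distance $r$ of a set $Z\subset X$. Then for all $\mu,\nu\in\cP(X)$,
\[
-4r-\big(44+8\sqrt{\log|Z|}\,\big)\sqrt{h\Delta}\ \le\ \cW(\mu,\nu)-W_\sd(\mu,\nu)\ \le\ 22\sqrt{h\Delta}.
\]
\end{theorem}

\begin{corollary}\label{cor:GH}
Let $X_n$ be any finite connected weighted graphs with $h(X_n)\to0$. If $(X_n,\sd)$ converges in the Gromov--Hausdorff sense to a compact space $(Y,\rho)$, then $\sup|\cW-W_\sd|\to0$, and $(\cP(X_n),\cW)$ converges to $(\cP(Y),W_\rho)$.
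\end{corollary}

\section{Preliminaries}\label{sec:prelim}

\subsection{A priori estimates for the intrinsic metric}
For $p:X\to[0,\infty)$ and $e=\{x,y\}$, write $\underline p(e)=\min\{p(x),p(y)\}$. We also write $\langle p,m\rangle=\sum_xp(x)m(x)$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $u$ is defined on $Y\subset X$ and $p\ge0$ vanishes off $Y$, then for all finitely supported $m\ge0$,
\[
\sum_e\omega_e\theta_e(m)\,\underline p(e)\,|\nabla u(e)|^2\le\Lambda_Y(u)^2\langle p,m\rangle.
\]
\item $\Lambda(u)^2\le\sup_x\frac12\sum_{y\sim x}\omega_{xy}|\nabla u(x,y)|^2$.
\item $\sd(x,y)\le\sqrt{2/\omega_{xy}}$ whenever $x\sim y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), monotonicity and homogeneity give $\underline p(e)\theta_e(m)\le\theta_e(pm)$, and $pm$ is a measure on $Y$ of mass $\langle p,m\rangle$. For (2), bound $\theta$ by the arithmetic mean. For (3), test with $m=(\delta_x+\delta_y)/2$.
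\end{proof}

We use the following facts without comment. The functional $\Lambda$ is a seminorm. It does not increase under restriction to a subset or under truncation of $u$, and in particular $\sd_X\le\sd_Y$ on $Y\subset X$. It is lower semicontinuous under pointwise convergence. Hence, for $z,w$ in the same component, we may fix a function $v_{zw}$ with
\begin{equation}\label{vzw}
\Lambda(v_{zw})\le1,\qquad v_{zw}(z)=0,\qquad v_{zw}(w)=\sd(z,w).
\end{equation}
Finally, along any solution of the continuity equation, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\langle u,\dot m_t\rangle=\sum_eJ_t(e)\nabla u(e)\le\|\nabla u\|_{m_t}\,\cA(m_t,J_t)^{1/2}.
\end{equation}
In particular $\sd(x,y)\le\cW(\delta_x,\delta_y)$.

\subsection{Smoothing of minima and maxima}
The class $\{\Lambda\le1\}$ need not be closed under minima and maxima. It is almost closed under their log-sum-exp regularizations. This lets us imitate the lattice proof of the Stone--Weierstrass theorem. For a finite set $Z$ and $\tau>0$, define
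\[
\Phi(a)=-\tau\log\sum_{z\in Z}\Big(\sum_{w\in Z}e^{a_{zw}/\tau}\Big)^{-1},\qquad a\in\R^{Z\times Z}.
\]

\begin{lemma}\label{lem:soft}
Let $u_{zw}$, $z,w\in Z$, be functions on $X$ with $|\nabla u_{zw}|\le b$ on every edge. Write $\mathbf u(x)=(u_{zw}(x))_{z,w}$, $\phi=\Phi\circ\mathbf u$ and $p_{zw}=(\partial_{zw}\Phi)\circ\mathbf u$. Then $p_{zw}\ge0$, $\sum_{z,w}p_{zw}=1$, and
\[
\big|\phi-\min_z\max_wu_{zw}\big|\le\tau\log|Z|,\qquad \|\nabla\phi\|_m^2\le e^{4b/\tau}\sum_{z,w}\Lambda(u_{zw})^2\langle p_{zw},m\rangle.
\]
\end{lemma}

\begin{proof}
Put $A_z=\sum_we^{a_{zw}/\tau}$. Then $\tau\log A_z$ exceeds $\max_wa_{zw}$ by an amount in $[0,\tau\log|Z|]$, and $\min_z\tau\log A_z$ exceeds $\Phi$ by an amount in the same interval. This gives the first bound.

The derivatives $\partial_{zw}\Phi=e^{a_{zw}/\tau}A_z^{-2}/\sum_{z'}A_{z'}^{-1}$ are positive and add up to one. They change by a factor of at most $e^{4b/\tau}$ when each entry of $a$ changes by at most $b$. For $e=\{x,y\}$, integration along the segment from $\mathbf u(x)$ to $\mathbf u(y)$ therefore gives
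\[
\nabla\phi(e)=\sum_{z,w}q_{zw}\nabla u_{zw}(e),\qquad \sum_{z,w}q_{zw}=1,\qquad 0\le q_{zw}\le e^{4b/\tau}\underline{p_{zw}}(e).
\]
Now apply Jensen's inequality and Lemma \ref{lem:basic}(1).
\end{proof}

\subsection{Regular point clouds}\label{sec:regular}
It is convenient to dilate the torus by $L=1/\veps_n$, obtaining $\T_L=\R^d/L\Z^d$. In these \emph{microscopic units}, points are joined when their distance is at most $1$, and the edges have weight $2/N$, with $N=N_n$. The metrics $W_n$ and $\sd_n:=\sd_{X_n}$ are $\veps_n$ times their microscopic versions. We use these units until the end of Section \ref{sec:prelim}. Balls are closed.

Let $U$ be a cube in $\R^d$ or the torus $\T_L$. We call a finite set $X\subset U$ \emph{$\delta$-regular} if there is a Borel map $T:U\to X$ with
\[
|T(p)-p|\le\delta\quad(p\in U),\qquad 1-\delta\le N\,|T^{-1}(x)|\le1+\delta\quad(x\in X).
\]
For instance, suppose that $U$ is tiled by cells $Q$ of diameter at most $\delta$, and that
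\begin{equation}\label{cells}
\big|\#(X\cap Q)-N|Q|\big|\le\tfrac{\delta}{2}N|Q|\quad\text{for every cell }Q.
\end{equation}
Then $X$ is $\delta$-regular: divide each cell equally among its points.

\begin{lemma}\label{lem:regular}
There are $\delta_0,c,C>0$, depending only on $d$, with the following property. Let $X\subset U$ be $\delta$-regular with $\delta\le\delta_0$. Let $r\ge1$, with $r\le L/10$ if $U=\T_L$.
\begin{enumerate}
\item For every $1$-Lipschitz $f$ on $\R^d$ (or on $\T_L$), there is $u:X\to\R$ with $|u-\kappa_\infty f|\le Cr$ and $\Lambda(u)\le1+C(\delta+1/r)$.
\item If $x,y\in X$ are at distance at least $r+3$ from $\partial U$ (no condition on $\T_L$), then
\[
\sd(x,y)\le\kappa_\infty\big(1+C\delta+C/r\big)|x-y|+Cr\Theta_N.
\]
\item $\sd(x,y)\ge c\Theta_N$ for all $x\ne y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $T^{-1}(x)\subset B(x,\delta)$, we have $N\ge c\delta^{-d}$, so $N$ is large. A ball of radius $s$ contains at most $N\alpha_d(s+\delta)^d/(1-\delta)$ points of $X$. If it lies in $U$ and $s>\delta$, it contains at least $N\alpha_d(s-\delta)^d/(1+\delta)$ points. We also use that $\int_{B(0,b)}(\xi\cdot z)^2dz=\sigma b^{d+2}|\xi|^2$.

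(1) Mollify $f$ at scale $r$ to get $f_r$ with $|f_r-f|\le r$, $|\nabla f_r|\le1$ and $|D^2f_r|\le C/r$. For $x\in X$,
\[
\frac1N\sum_{y\sim x}(f_r(y)-f_r(x))^2\le\frac1{1-\delta}\int_{B(x,1+\delta)}\big(|\nabla f_r(x)\cdot(q-x)|+\delta+C/r\big)^2dq\le\sigma+C(\delta+1/r).
\]
By Lemma \ref{lem:basic}(2), we may take $u=\kappa_\infty f_r$.

(2) Let $\Lambda(u)\le1$. We first bound $u$ along an edge $\{x',y'\}$ whose midpoint is at distance at least $1/2$ from $\partial U$. Let $S$ be the set of other vertices within distance $1/2$ of the midpoint. They are neighbors of both $x'$ and $y'$, and $|S|\ge cN$. Testing with $m=\delta_{x'}+|S|^{-1}\mathbf 1_S$, which has mass $2$, gives
\[
\frac1{|S|}\sum_{z\in S}(u(z)-u(x'))^2\le\frac{N}{\theta(|S|,1)}\le C\Theta_N^2.
\]
The same holds for $y'$, so
\begin{equation}\label{edge}
|u(x')-u(y')|\le C\Theta_N.
\end{equation}

Next put $V=u\circ T$, $b=1-2\delta$, and $k(z)=(b^2-|z|^2)_+/(2\sigma b^{d+2})$, so that $\int k=1$. Then
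\[
\nabla(k*V)(p)=\frac1{\sigma b^{d+2}}\int_{B(p,b)}(q-p)\big(V(q)-V(p)\big)dq.
\]
Applying Cauchy--Schwarz in the direction of this vector, we get
\[
|\nabla(k*V)(p)|^2\le\frac1{\sigma b^{d+2}}\int_{B(p,b)}\big(V(q)-V(p)\big)^2dq.
\]
Let $p_0$ lie on a shortest segment from $x$ to $y$, and let $S=X\cap B(p_0,r+1)$. If $p\in B(p_0,r)$ and $|q-p|\le b$, then $T(p)$ and $T(q)$ are equal or adjacent points of $S$. Lemma \ref{lem:basic}(1), with weight and measure both equal to $\mathbf 1_S$, yields
\[
\int_{B(p_0,r)}|\nabla(k*V)|^2\le\frac{(1+\delta)^2}{\sigma b^{d+2}N}\sum_{e\subset S}\omega_e|\nabla u(e)|^2\le\frac{(1+\delta)^2|S|}{\sigma b^{d+2}N}\le\frac{1+C\delta+C/r}{\sigma}\,\alpha_dr^d.
\]
So $\bar u(p_0)=\fint_{B(p_0,r)}k*V$ satisfies $|\nabla\bar u|\le\kappa_\infty(1+C\delta+C/r)$ on the segment.

Finally, $\bar u(x)$ is an average of values $u(T(q))$ with $|q-x|\le r+1$. Applying $T$ to points spaced at most $1/2$ apart along $[x,q]$ joins $x$ to $T(q)$ by at most $Cr$ edges. By \eqref{edge}, $|\bar u(x)-u(x)|\le Cr\Theta_N$. The same holds at $y$, and (2) follows.

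(3) All degrees are at most $CN$. By superadditivity of $\theta$, for $m\in\cP(X)$,
\[
\|\nabla\mathbf 1_{\{x\}}\|_m^2=\frac2N\sum_{y\sim x}\theta(m(x),m(y))\le\frac2N\theta(CN,1)\le C\Theta_N^{-2}.\qedhere
\]
\end{proof}

\subsection{The infinite cluster}
Consider a grid of cubes in $\R^d$ or $\T_L$. Two cubes are adjacent if their closures meet, and connectedness of a set of cubes refers to this adjacency. The following Peierls estimate is standard.

\begin{lemma}\label{lem:peierls}
Given $k\in\mathbb N$ and $\eta\in(0,1)$, there is $p_0=p_0(d,k,\eta)>0$ with the following property. Suppose that each cube is bad with probability at most $p_0$, and that cubes at mutual grid distance greater than $k$ have independent states. Fix a cube and $\ell\ge0$. With probability at least $1-e^{-\ell}$, every finite connected set $\Gamma$ containing that cube has at most $\eta|\Gamma|+\ell$ bad cubes.
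\end{lemma}

\begin{proof}
There are at most $A^i$ such sets of size $i$, where $A=A(d)\ge1$. Any $j$ cubes include at least $j/k'$ cubes at mutual distance greater than $k$, where $k'=(2k+1)^d$. The probability of failure is thus at most $\sum_{i\ge1}(2A)^ip_0^{(\eta i+\ell)/k'}$. This is at most $e^{-\ell}$ if $p_0^{\eta/k'}\le1/(4A)$.
\end{proof}

Let $d\ge2$ and $\lambda_c<\lambda<\infty$. Let $\cX$ be a Poisson process of intensity $\lambda$ in $\R^d$, with edge weights $2/\lambda$. Constants may now depend on $\lambda$ and $\theta$. Diameters of components are Euclidean. Write $H_s=[-s,s]^d$. We use one result from percolation theory, due to Penrose and Pisztora \cite[Proposition 2]{PP}; see also \cite[Proposition 10.13]{Penrose}:
\begin{quote}
With probability at least $1-Ce^{-cs}$, the graph $\cX\cap H_s$ has a component of diameter at least $s$, and all its other components have diameter less than $s/10$.
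\end{quote}

Call that component the big component of $H_s$. Let $S\ge4$ be the least integer such that this event holds for all integers $s\ge S$. Then $S$ has an exponential tail. For $s\ge S$ the big components are nested, so they lie in one infinite component $\cC$. Moreover, if $x\in\cX\cap H_{s/2}$ is connected to a point at distance at least $s/4$, then $x$ is in the big component of $H_s$. To see this, stop the path when it first reaches that distance.

Let $\tilde p$ be the point of $\cC$ nearest to $p$. The preceding remarks give three facts. Every other component meeting $H_1$ has diameter at most $S$. For $p\in H_1$ we have $|\tilde p-p|\le CS$. For $p,q\in H_1$, the points $\tilde p$ and $\tilde q$ are connected inside $H_{CS}$.

A shortest path has at most two vertices in any set of diameter $1$, so the last connection needs at most $CS^d$ edges. By Lemma \ref{lem:basic}(3), the stationary pseudometric $\st(p,q)=\sd_\cX(\tilde p,\tilde q)$ therefore satisfies
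\begin{equation}\label{moments}
\E\sup_{p,q\in H_1}\st(p,q)^j<\infty,\qquad \|\st(p,q)\|_{L^j}\le C_j(1+|p-q|)\qquad\text{for all }j\ge1.
\end{equation}
A union bound over translates of $H_1$ also shows that, with probability tending to one as $R\to\infty$,
\begin{equation}\label{holes}
\begin{gathered}
|\tilde p-p|\le\log^2R\ \text{ for all }p\in H_R,\\
\text{and every component other than $\cC$ that meets $H_R$ has diameter at most }\log^2R.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:shape}
There is a constant $\kappa(\lambda)\in(0,\infty)$ such that, as $R\to\infty$,
\[
R^{-1}\sup_{p,q\in H_R}\big|\st(p,q)-\kappa(\lambda)|p-q|\big|\to0\quad\text{in probability}.
\]
\end{proposition}

\begin{proof}
For a unit vector $\xi$, Kingman's subadditive ergodic theorem and \eqref{moments} show that $\st(0,R\xi)/R$ converges in $L^1$ to some $\kappa\in[0,\infty)$. The limit is deterministic by ergodicity, and independent of $\xi$ by rotation invariance. Hence $\st(Rp,Rq)/R\to\kappa|p-q|$ in $L^1$ for fixed $p,q$.

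To get uniformity, let $p_j$ be the rounding of $p\in H_1$ to $2^{-j}\Z^d$, and let $2^J\le R<2^{J+1}$. The pair $(p_j,p_{j+1})$ takes at most $C2^{jd}$ values. Bounding a maximum by moments of order $2d$, we obtain from \eqref{moments}
\[
\E\sup_p\st(Rp_j,Rp_{j+1})\le CR2^{-j/2}\quad(j<J),\qquad \E\sup_p\st(Rp_J,Rp)\le CR^{1/2}.
\]
So $\E\sup_p\st(Rp_j,Rp)\le CR2^{-j/2}$ for $j\le J$. This reduces the claim to finitely many pairs of points.

It remains to prove that $\kappa>0$. Give the edge $\{x,y\}$ the length $(\lambda/\max\{\deg x,\deg y\})^{1/2}$, a standard choice (see \cite{Keller}). Let $u$ be the resulting path distance from $\tilde0$ on $\cC$, and let $u=0$ elsewhere. Lemma \ref{lem:basic}(2) gives $\Lambda(u)\le1$.

Call a unit cube bad if the concentric cube of side $5$ contains more than $M$ points. For $M$ large, Lemma \ref{lem:peierls} applies with $\eta=1/2$ and $\ell=\log^2R$. So, with probability tending to one, every path from $\tilde0$ to $\widetilde{R\xi}$ has vertices in at least $cR$ cubes that are not bad. Edges at these vertices have length at least $\sqrt{\lambda/M}$. Thus $\st(0,R\xi)\ge c'R$, and $\kappa>0$.
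\end{proof}

\subsection{Good sites}
Fix $\kappa>0$, $0<\eta\le\min\{1,\kappa\}/10$, $K\ge20$ and $R\ge4$. Call a vertex \emph{anchored} if it is connected to a vertex at distance at least $\eta R$ from it.

\begin{definition}
A point $z$ is \emph{good} for a cloud $X$ if the following hold.
\begin{enumerate}
\item[(G1)] For every $1$-Lipschitz $f:\R^d\to\R$, there is a function $u$ on the graph $X\cap B(z,5R)$ with $\Lambda(u)\le1+\eta$ and $|u-\kappa f|\le\eta R$.
\item[(G2)] Every point of $B(z,2R)$ is within distance $\eta R$ of an anchored vertex. Any two anchored vertices $x,y\in B(z,3R)$ satisfy $\sd_{X\cap B(z,KR)}(x,y)\le\kappa|x-y|+\eta R$.
\end{enumerate}
\end{definition}

This event depends only on $X\cap B(z,KR)$. Property (G1) provides cutoff functions. Take $u$ for $f=|\cdot-z|$, truncate $3-u/(\kappa R)$ to $[0,1]$, and extend by zero. The result $\psi_z:X\to[0,1]$ satisfies
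\begin{equation}\label{cutoff}
\psi_z=1\text{ on }B(z,R),\qquad \psi_z=0\text{ off }B(z,4R),\qquad \|\nabla\psi_z\|_m^2\le\frac{4\,m(B(z,5R))}{(\kappa R)^2}.
\end{equation}
The last bound follows from Lemma \ref{lem:basic}(1), since $\psi_z$ varies only along edges inside $B(z,5R)$.

\begin{proposition}\label{prop:good}
Fix $\eta$ as above.
\begin{enumerate}
\item Let $\lambda_c<\lambda<\infty$ and $\kappa=\kappa(\lambda)$. There is $K$ such that the origin is good for $\cX$ with probability tending to one as $R\to\infty$.
\item Let $\kappa=\kappa_\infty$, $K=20d$ and $R=N$. The origin is good for a Poisson process of intensity $N$, with weights $2/N$, with probability tending to one as $N\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We work on events of probability tending to one on which \eqref{holes} holds at scale $KR$, and on which $\sd(x,y)=\kappa|x-y|+o(R)$ uniformly over $x,y\in\cC\cap B(0,KR)$.

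To prove (G1), fix a small $\eta'>0$. Let $Z$ be a maximal $\eta'R$-separated subset of $\cC\cap B(0,5R)$, so that $|Z|\le C(\eta')$. Given $f$, the function
\[
f^*(x)=\min_{w\in Z}\big[\kappa f(w)+\sd(w,x)\big]
\]
is $1$-Lipschitz for $\sd$ and equals $\kappa f+o(R)$ on $Z$. By \eqref{vzw}, there are functions $u_{zw}$ on $\cC$ with $\Lambda(u_{zw})\le1$ that agree with $f^*$ at $z$ and at $w$. On $Z$ we have $\min_z\max_wu_{zw}=f^*$.

Apply Lemma \ref{lem:soft} with $b=\sqrt\lambda$ and $\tau=\sqrt R$. It gives $u$ on $\cC$ with $\Lambda(u)\le1+o(1)$ and $u=\kappa f+o(R)$ on $Z$. Since $|u(x)-u(w)|\le\Lambda(u)\sd(x,w)$, it follows that $|u-\kappa f|\le3\kappa\eta'R+o(R)$ on $\cC\cap B(0,5R)$. On every other component meeting this ball, let $u$ be constant, equal to the value of $\kappa f$ at one of its points. This does not change $\Lambda(u)$, and by \eqref{holes} the error there is $o(R)$. All errors are uniform in $f$, so (G1) holds if $\eta'$ is small.

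By \eqref{holes}, the first part of (G2) holds, and the anchored vertices of $B(0,3R)$ are those of $\cC$. Let $x,y$ be two of them. We have to show that restricting the graph to $B(0,KR)$ barely increases their distance. By (G1) at scale $KR/5$ and \eqref{cutoff}, there is $\psi:\cX\to[0,1]$ that equals $1$ on $B(0,3R)$, vanishes off $B(0,4KR/5)$, and has $\Lambda(\psi)\le10/(\kappa KR)$.

Let $u$ be a function on $\cX\cap B(0,KR)$ with $\Lambda(u)\le1$, $u(x)=0$ and $u(y)=t>0$. We may assume that $0\le u\le t$. Then $|\nabla(\psi u)|\le\underline\psi\,|\nabla u|+t|\nabla\psi|$, and Lemma \ref{lem:basic}(1) gives $\Lambda_\cX(\psi u)\le1+10t/(\kappa KR)$. Since $\sd_\cX(x,y)\le7\kappa R$, we obtain
\[
t\le\sd_\cX(x,y)\,\Lambda_\cX(\psi u)\le\sd_\cX(x,y)+70t/K.
\]
If $K$ is large in terms of $\eta$ and $\kappa$, then $t\le\kappa|x-y|+\eta R$.

(2) Choose $\delta$ and $1/r$ to be small multiples of $\eta$. Tile $U=H_{6R}$ by congruent cubic cells with diameter in $[\delta/2,\delta]$. By Chernoff's bound, \eqref{cells} fails with probability at most $C_\delta N^de^{-c_\delta N}\to0$. When it holds, apply Lemma \ref{lem:regular}(1) and (2) to the points in $U$. Since $r\Theta_N\le r\sqrt N=o(R)$, this gives (G1) and the bound in (G2) for all vertices of $B(0,3R)$. In particular these vertices are connected to each other, and so they are all anchored.
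\end{proof}

\section{Proofs of Theorems \ref{thm:compare} and \ref{thm:rate}}\label{sec:det}

We prove Theorem \ref{thm:compare} in two parts. In Part 1 we turn an optimal stationary flow into a traveling wave, which bounds $\cW$ from above. In Part 2 we build a Hamilton--Jacobi subsolution, which bounds $\cW$ from below.

\subsection{Part 1}
Fix vertices $a\ne b$ and put $D=\sd(a,b)$. We claim that
\begin{equation}\label{dirac}
\cW(\delta_a,\delta_b)\le D+22\sqrt{h\Delta}.
\end{equation}

\textbf{Step 1: a stationary flow.} Consider $\|\nabla u\|_m^2$ for $m\in\cP(X)$ and $u:X\to[0,D]$ with $u(a)=0$, $u(b)=D$. It is continuous, concave in $m$ and convex in $u$, and its min-max value is $1$. The minimax theorem gives a saddle point $(m,u)$, so that $\Lambda(u)=\|\nabla u\|_m=1$.

By truncation, $u$ minimizes $\|\nabla\cdot\|_m^2$ among all real functions with the same values at $a$ and $b$. Hence the flux $j(x,y)=\omega_{xy}\theta_{xy}(m)\nabla u(x,y)$ is divergence free off $\{a,b\}$. The numbers $E_e=j(e)\nabla u(e)$ are nonnegative, and $\sum_eE_e=1=-\langle u,\dv j\rangle$. Therefore
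\[
D\dv j=\delta_a-\delta_b.
\]

\textbf{Step 2: crossing times.} For every $S\subset X$, Lemma \ref{lem:basic}(1) with $p=\mathbf 1_S$ gives $\sum_{e\subset S}E_e\le m(S)$. This is the condition in the weighted form of Hall's theorem. So each $E_e$ can be split between the two endpoints of $e$ in such a way that each vertex $x$ receives at most $m(x)$. Both totals equal $1$, so $x$ receives exactly $m(x)$. In other words, there are $s(x,y)\ge0$ with
\[
s(x,y)+s(y,x)=1,\qquad \sum_{y\sim x}s(x,y)E_{xy}=m(x).
\]
Put $t_{xy}=u(x)+s(x,y)\nabla u(x,y)$. This is symmetric in $x$ and $y$, and
\begin{equation}\label{times}
|t_{xy}-u(x)|\le h,\qquad j(x,y)\big(t_{xy}-u(x)\big)=s(x,y)E_{xy}.
\end{equation}

\textbf{Step 3: the wave.} Let $\beta>0$, $g(t)=\frac\beta2e^{-\beta|t|}$ and $G(t)=\int_{-\infty}^tg$. For $t\in\R$, define
\begin{align*}
J_t(x,y)&=D\,j(x,y)\,g(t-t_{xy}),\\
\tilde m_t(x)&=D\sum_{y\sim x}j(x,y)\big[G(t-u(x))-G(t-t_{xy})\big],\\
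m_t&=(1-G(t))\,\delta_a+G(t-D)\,\delta_b+\tilde m_t.
\end{align*}
By Step 1, $\frac{d}{dt}\tilde m_t=g(t)\delta_a-g(t-D)\delta_b-\dv J_t$. Thus $\dot m_t+\dv J_t=0$. Also $m_t\to\delta_a$ as $t\to-\infty$, and $m_t\to\delta_b$ as $t\to+\infty$. Conservation of mass gives $\tilde m_t(X)=G(t)-G(t-D)$.

By \eqref{times} and the mean value theorem,
\[
\tilde m_t(x)=D\sum_{y\sim x}s(x,y)E_{xy}\,g(t-\xi_{x,y})
\]
for some $\xi_{x,y}$ between $u(x)$ and $t_{xy}$. In particular $m_t\in\cP(X)$. Since $\log g$ is $\beta$-Lipschitz, we also get
\[
m_t(x)\ge e^{-2\beta h}D\,g(t-t_e)\,m(x)\quad\text{for }x\in e,\qquad \tilde m_t(X)\ge e^{-\beta h}D\sum_eE_e\,g(t-t_e).
\]
The first bound gives $\theta_e(m_t)\ge e^{-2\beta h}Dg(t-t_e)\theta_e(m)$. Consequently
\[
\cA(m_t,J_t)\le e^{2\beta h}D\sum_eE_e\,g(t-t_e)\le e^{3\beta h}\big(G(t)-G(t-D)\big)\le e^{3\beta h}e^{-\beta\dist(t,[0,D])}=:v(t)^2.
\]
Reparametrize the curve on $[0,1]$ by the normalized primitive of $v$. This gives
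\[
\cW(\delta_a,\delta_b)\le\int_\R v\,dt=e^{3\beta h/2}(D+4/\beta).
\]
Take $\beta=(h\Delta)^{-1/2}$. Then $\beta h\le1$, so $e^{3\beta h/2}\le1+\frac72\beta h\le\frac92$, and \eqref{dirac} follows.

Finally, $\cA$ is jointly convex. Averaging curves against a coupling $\pi$ of $\mu$ and $\nu$, as in \cite{EM}, gives $\cW(\mu,\nu)^2\le\sum\pi(a,b)\cW(\delta_a,\delta_b)^2$. By \eqref{dirac} and Minkowski's inequality,
\begin{equation}\label{upper}
\cW\le W_\sd+22\sqrt{h\Delta}.
\end{equation}

\subsection{Part 2}
Suppose first that $\mu$ and $\nu$ are supported on $Z$, and that $w_0:=W_\sd(\mu,\nu)>0$. Kantorovich duality gives $f,g:Z\to\R$ with
\[
g(w)-f(z)\le\tfrac12\sd(z,w)^2,\qquad \langle g,\nu\rangle-\langle f,\mu\rangle=\tfrac12w_0^2.
\]
With $v_{zw}$ as in \eqref{vzw}, put
\[
u^t_{zw}=f(z)+\sd(z,w)\,v_{zw}-\tfrac t2\sd(z,w)^2,\qquad t\in[0,1].
\]
Let $\phi_t$ and $p^t_{zw}$ be given by Lemma \ref{lem:soft}, with $b=h\Delta$. Then $\dot\phi_t=-\frac12\sum p^t_{zw}\sd(z,w)^2$. With $M=e^{4h\Delta/\tau}$, the lemma therefore gives
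\[
\langle\dot\phi_t,m\rangle+\frac1{2M}\|\nabla\phi_t\|_m^2\le0\qquad\text{for all }m\in\cP(X).
\]
By \eqref{CS} and Young's inequality, $\frac d{dt}\langle\phi_t,m_t\rangle\le\frac M2\cA(m_t,J_t)$ along every admissible curve. Hence
\[
\langle\phi_1,\nu\rangle-\langle\phi_0,\mu\rangle\le\tfrac M2\cW(\mu,\nu)^2.
\]
For $x\in Z$, we have $u^0_{xw}(x)=f(x)$ for every $w$, and $u^1_{zx}(x)=f(z)+\frac12\sd(z,x)^2\ge g(x)$ for every $z$. So $\phi_0\le f+\tau\log|Z|$ and $\phi_1\ge g-\tau\log|Z|$ on $Z$. It follows that
\[
\cW(\mu,\nu)^2\ge M^{-1}\big(w_0^2-4\tau\log|Z|\big)\ge w_0^2-\frac{4h\Delta}{\tau}w_0^2-4\tau\log|Z|.
\]
The choice $\tau=w_0\sqrt{h\Delta/\log|Z|}$ gives $w_0^2-\cW(\mu,\nu)^2\le8w_0\sqrt{h\Delta\log|Z|}$. Therefore
\[
w_0\le\cW(\mu,\nu)+8\sqrt{h\Delta\log|Z|}.
\]

For general $\mu$ and $\nu$, send each vertex to a nearest point of $Z$. This moves each measure by at most $r$ in $W_\sd$, and by at most $r+22\sqrt{h\Delta}$ in $\cW$, by \eqref{upper}. The triangle inequality completes the proof of Theorem \ref{thm:compare}.\qed

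\subsection{Wrapping up}

\begin{proof}[Proof of Corollary \ref{cor:GH}]
The diameters are bounded, and for fixed $r>0$ the spaces $X_n$ have $r$-nets of bounded cardinality. Theorem \ref{thm:compare} gives $\limsup_n\sup|\cW-W_\sd|\le4r$, and $r$ is arbitrary. Now embed $X_n$ and $Y$ in a common metric space at small Hausdorff distance. Moving each point to a nearby point of the other set shows that the two static Wasserstein spaces are also at small Hausdorff distance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
We use only that the dilated cloud is $\delta$-regular in $\T_L$, which holds with $\delta=\delta_n/\veps_n$. Apply Lemma \ref{lem:regular}(1) to $f=|\cdot-x|$, and Lemma \ref{lem:regular}(2), both with $r=\gamma_n^{-1/2}\le\sqrt L$. In the original units, this gives
\begin{equation}\label{dense}
\big|\sd_n(x,y)-\kappa_\infty|x-y|\big|\le C\delta|x-y|+C\sqrt{\gamma_n}\qquad(x,y\in X_n).
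\end{equation}
In particular $X_n$ is connected and $\Delta\le C$. Also $h\le C\gamma_n$, by \eqref{edge}. A maximal $\sqrt{\gamma_n}$-separated subset of $X_n$ has at most $C\gamma_n^{-d/2}$ points, and it is a $C\sqrt{\gamma_n}$-net for $\sd_n$. By Theorem \ref{thm:compare}, \eqref{dense} and Minkowski's inequality,
\[
|W_n-\kappa_\infty W|\le C\big(\delta+\sqrt{\gamma_n\log(1/\gamma_n)}\,\big)\quad\text{on }\cP(X_n).
\]
Every measure on $\T^d$ is within $W$-distance $\delta\veps_n$ of $\cP(X_n)$, which proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:random}

Let $\kappa=\kappa(\lambda)$ be the constant of Proposition \ref{prop:shape} if $\lambda<\infty$, and let $\kappa=\kappa_\infty$ otherwise. The main task is to show that, if $\gamma_n\to0$, then almost surely
\begin{equation}\label{goal}
\cC_n\to\T^d\quad\text{and}\quad \sup_{x,y\in\cC_n}\big|\sd_n(x,y)-\kappa|x-y|\big|\to0.
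\end{equation}
Put $\ell=\log^2n$. We first consider the indices $n$ with $N=N_n\le\ell$; the others are treated at the end. We work in microscopic units and call the dilated cloud $X$. If $\lambda<\infty$, we replace the weights $2/N$ by $2/\lambda$, which multiplies $\sd$ by a factor tending to one.

Fix a small $\eta>0$. In this section $C$ and $c$ depend only on $d$, $\theta$ and $\lambda$, and $n$ is large. Take $K$ from Proposition \ref{prop:good}. Tile $\T_L$ by congruent closed cubes with diameter in $[R/2,R]$, and call a cube good or bad according to its center. For a Poisson cloud, the range of dependence between cubes is bounded in terms of $K$ and $d$. Let $p_0$ be the corresponding constant of Lemma \ref{lem:peierls}.

If $\lambda=\infty$, take $R=N$. If $\lambda<\infty$, fix $R\ge\kappa/\eta$ so large that the origin is bad for $\cX$ with probability at most $p_0/2$. On the fixed ball $B(0,KR)$, the Poisson process of intensity $N_n$ converges to $\cX$ in total variation. So in both cases, for a Poisson cloud of intensity $N$ on $\T_L$, each cube is bad with probability at most $p_0$. By Lemma \ref{lem:peierls}, the following holds with probability at least $1-Cne^{-\ell}$:
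\begin{equation}\label{P}
\text{every connected set $\Gamma$ of cubes contains at most $\eta|\Gamma|+\ell$ bad cubes.}
\end{equation}
This Poisson cloud has exactly $n$ points with probability at least $c/\sqrt n$, and conditionally on that event it has the law of $X$. Hence \eqref{P} fails for $X$ with probability at most $Cn^{3/2}e^{-\ell}$. By the Borel--Cantelli lemma, it almost surely holds for all large $n$.

Parts 1 and 2 are deterministic consequences of \eqref{P}. Note that $R$, $N$ and $\ell$ are all $O(\log^2n)$, while $L\ge(n/\ell)^{1/d}$.

\subsection{Part 1}
We prove that for all $a,b\in X$,
\begin{equation}\label{low}
\sd(a,b)\ge\kappa|a-b|-C\eta L-CR\ell.
\end{equation}

\textbf{Step 1: a function that is flat near bad cubes.} Consider polygonal paths in $\T_L$. Declare a segment free if both its endpoints lie in $B(z,R)$ for some bad center $z$. Any other segment costs its length. Let $f(p)$ be the infimum of the costs of paths from $a$ to $p$. Then $f$ is $1$-Lipschitz, $f(a)=0$, and $f$ is constant on $B(z,R)$ for each bad $z$.

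Take a path from $a$ to $b$. After shortcuts that do not increase the cost, each bad center is used by at most one free segment. Let $l$ be the length of this path. The cubes within distance $R$ of it form a connected set with at most $C(1+l/R)$ elements, and this set includes all the bad cubes used. By \eqref{P}, the free segments have total length at most $C\eta l+CR\ell$. Since $l\ge|a-b|$, we conclude that
\begin{equation}\label{flat}
f(b)\ge(1-C\eta)|a-b|-CR\ell.
\end{equation}

\textbf{Step 2: gluing.} For each good center $z$, let $u_z$ be given by (G1) for the periodic lift of $f$, and let $\psi_z$ be as in \eqref{cutoff}. Define
\[
\chi_z=\frac{\psi_z}{\max\{1,\sum_w\psi_w\}},\qquad \chi_*=1-\sum_z\chi_z,\qquad u_*=\kappa f,\qquad u=\sum_i\chi_iu_i.
\]
Here $z$ and $w$ range over good centers, and $i$ ranges over good centers and the symbol $*$. Then $|u-\kappa f|\le\eta R$. Also $\sum_i|\nabla\chi_i|\le4\sum_z|\nabla\psi_z|$, because the radial retraction onto the unit ball of a normed space is $2$-Lipschitz.

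For an edge $e=\{x,y\}$, let $x_i$ be an endpoint at which $\chi_i$ is largest. Since $\sum_i\chi_i=1$,
\[
\nabla u(e)=\sum_i\underline{\chi_i}(e)\nabla u_i(e)+\sum_i\big(u_i(x_i)-\kappa f(x)\big)\nabla\chi_i(e),
\]
where we omit the indices with $\chi_i=0$ on $e$.

In the first sum, the term $i=*$ vanishes. Indeed, $\chi_*(x)>0$ forces $x$ to lie in a bad cube, and then $f(y)=f(x)$. By Jensen's inequality and Lemma \ref{lem:basic}(1), for $m\in\cP(X)$,
\[
\Big\|\sum_z\underline{\chi_z}\nabla u_z\Big\|_m^2\le(1+\eta)^2\sum_z\langle\chi_z,m\rangle\le(1+\eta)^2.
\]
In the second sum, $|u_i(x_i)-\kappa f(x)|\le\eta R+\kappa\le2\eta R$. The balls $B(z,5R)$ have bounded overlap, so by \eqref{cutoff} the squared norm of this sum is at most
\[
C\eta^2R^2\sum_z\|\nabla\psi_z\|_m^2\le C\eta^2.
\]
Thus $\Lambda(u)\le1+C\eta$. Since $u(b)-u(a)\ge\kappa f(b)-2\eta R$, the bound \eqref{low} follows from \eqref{flat}.

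\subsection{Part 2}
We now prove the matching upper bound and identify the giant component. Let $\hat p$ be an anchored vertex nearest to $p$. By (G2), if $p$ lies in a good cube and $|q-p|\le R$, then
\begin{equation}\label{step}
|\hat p-p|\le\eta R,\qquad \sd(\hat p,\hat q)\le\kappa|p-q|+C\eta R.
\end{equation}

\textbf{Step 1: filling the bad clusters.} Lift the tiling periodically to $\R^d$; the quantities $\hat p$ and $\sd$ are still computed on the torus. A cluster is a maximal connected set of bad cubes. By \eqref{P}, a cluster has at most $2\ell$ cubes.

For a cluster $A$, let $F_A$ be the union of its cubes together with the bounded components of the complement of that union. Then $F_A$ has diameter at most $2R\ell$, and any two such sets are nested or disjoint. The boundary $\partial F_A$ is the intersection of two closed connected sets that cover $\R^d$, namely $F_A$ and the closure of its complement. By unicoherence of $\R^d$, it is connected. It is covered by the good cubes adjacent to $A$, of which there are at most $3^d|A|$.

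Hence any $p,q\in\partial F_A$ are joined by a chain of at most $C|A|$ points in which consecutive points share a good cube. By \eqref{step},
\begin{equation}\label{bypass}
\sd(\hat p,\hat q)\le CR|A|\qquad(p,q\in\partial F_A).
\end{equation}
Let $\Omega$ be the complement of the interiors of the maximal sets $F_A$. It is periodic, it contains their boundaries, and it is covered by good cubes.

\textbf{Step 2: points of $\Omega$.} Let $p,q\in\Omega$, with lifts chosen to realize their distance in $\T_L$. Follow the segment from $p$ to $q$. Each time it meets a maximal $F_A$, jump to its last point in $F_A$. Let $A_1,\dots,A_k$ be the clusters used.

These clusters and the cubes meeting the segment form a connected set. Its extent in each coordinate is at most $L/2+CR\ell$, so it projects injectively to the torus. By \eqref{P},
\[
\sum_i|A_i|\le\eta\Big(CL/R+\sum_i|A_i|\Big)+\ell,\qquad\text{and so}\qquad k\le\sum_i|A_i|\le C\eta L/R+C\ell.
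\]
The parts of the segment that were not jumped over lie in $\Omega$. Cut them into at most $|p-q|/R+k+1$ pieces of length at most $R$. Using \eqref{step} on the pieces and \eqref{bypass} on the jumps, we obtain
\begin{equation}\label{up}
\sd(\hat p,\hat q)\le\kappa|p-q|+C\eta L+CR\ell.
\end{equation}
In particular, all the vertices $\hat p$ with $p\in\Omega$ lie in one component $\cC^*$. Every point of $\T_L$ is within distance $3R\ell$ of $\cC^*$.

\textbf{Step 3: the remaining vertices.} Let $x$ belong to a component of diameter at least $6R\ell$. All vertices of this component are anchored. If $x\in\Omega$, put $y=p=x$. Otherwise $x$ lies in a maximal $F_A$, and some lifted path from $x$ leaves $F_A$. Let $y$ be its last vertex before it first leaves, and choose $p\in\partial F_A$ with $|y-p|\le1$.

A shortest path from $x$ to $y$ within $F_A$ has at most $C(R\ell)^d$ edges. By Lemma \ref{lem:basic}(3), each has $\sd$-length at most $C\sqrt N$. Also $\sd(y,\hat p)\le CR$ by (G2). In both cases we have found $p\in\Omega$ with
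\[
|x-p|\le2R\ell,\qquad \sd(x,\hat p)\le C\sqrt N(R\ell)^d=o(L).
\]
So $\cC^*$ is the only component of diameter at least $6R\ell$. Together with \eqref{low} and \eqref{up}, this gives
\begin{equation}\label{both}
\sup_{x,y\in\cC^*}\big|\sd(x,y)-\kappa|x-y|\big|\le C\eta L+o(L).
\end{equation}

\subsection{Wrapping up}
By Chernoff's bound and the Borel--Cantelli lemma, almost surely for all large $n$ with $N_n\le\ell$, no unit ball contains more than $\log^3n$ points of $X$. Components other than $\cC^*$ then have at most $C(R\ell)^d\log^3n$ vertices, whereas $\cC^*$ has at least $c(L/R\ell)^d$. Thus $\cC^*$ is the dilation of $\cC_n$. Divide \eqref{both} by $L$ and let $\eta\to0$ along a sequence. This proves \eqref{goal} along the indices with $N_n\le\ell$.

Now consider the indices with $N_n>\ell$, which occur infinitely often only if $\lambda=\infty$. For fixed $\delta\le\delta_0$, tile $\T_L$ by congruent cubic cells with diameter in $[\delta/2,\delta]$. Then \eqref{cells} fails with probability at most $C_\delta ne^{-c_\delta\ell}$, which is summable. So almost surely $X$ is $\delta$-regular for all large such $n$. By Lemma \ref{lem:regular}(2), $\cC_n=X_n$. If $\gamma_n\to0$, then \eqref{dense} gives \eqref{goal} along these indices as well.

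\emph{Proof of (1).} By \eqref{goal}, $(\cC_n,\sd_n)$ converges to $(\T^d,\kappa|\cdot|)$. Edges have Euclidean length at most $\veps_n$, so $h(\cC_n)\to0$. Corollary \ref{cor:GH} gives $\sup|W_n-W_{\sd_n}|\to0$. Minkowski's inequality and \eqref{goal} give $\sup|W_{\sd_n}-\kappa W|\to0$.

\emph{Proof of (2).} Pass to a subsequence along which $\gamma_n\ge\gamma>0$. There $N_n\ge\gamma^2\veps_n^{-2}=\gamma^2(n/N_n)^{2/d}$ for large $n$, so eventually $N_n>\ell$. Almost surely, the cloud is then $\delta_0$-regular and connected for large $n$. By Lemma \ref{lem:regular}(3) and \eqref{CS},
\[
W_n(\delta_x,\delta_y)\ge\sd_n(x,y)\ge c\gamma\qquad\text{for all }x\ne y\text{ in }X_n.
\]
So $\cP(\cC_n)$ contains $n$ points at mutual distance at least $c\gamma$. This is impossible for a sequence converging to a compact space.

\emph{Continuity of $\kappa$.} Let $\lambda_k\to\lambda$ in $(\lambda_c,\infty]$, with each $\lambda_k$ finite. When $n\veps_n^d\equiv\lambda_k$, part (1) shows that the diameter of $(\cP(\cC_n),W_n)$ converges to $\kappa(\lambda_k)\sqrt d/2$. Choose increasing $n_k\ge e^{\lambda_k}$ such that, at $n=n_k$, the diameter is within $1/k$ of this value with probability at least $1/2$.

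Now define $\veps_n$ by $n\veps_n^d=\lambda_k$ for $n_k\le n<n_{k+1}$. Then $N_n\to\lambda$ and $N_n\le\log n$, so $\veps_n\to0$ and $\gamma_n\to0$. By part (1), the diameter converges almost surely to $\kappa(\lambda)\sqrt d/2$. Hence $\kappa(\lambda_k)\to\kappa(\lambda)$, which completes the proof of Theorem \ref{thm:main}.\qed

\end{document}
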